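\documentclass[12pt,a4paper]{amsart}

\usepackage[left=3.3cm,right=3.3cm,top=3cm,bottom=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sym}{Sym}

\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IV}{\mathbb{V}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\ol}{\overline}

\begin{document}

\title[Critical Loci of Hodge Norms]{Critical Loci of Hodge Norms and Non-Supersymmetric Attractors}
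\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Weil transform of a flat section of a polarized variation of Hodge structures is constant on each connected component of the critical locus of its Hodge norm. For a moduli space of Calabi--Yau threefolds that is not locally symmetric, we deduce that the critical points of all black hole potentials and all type IIB flux potentials, supersymmetric or not, are isolated outside a single proper algebraic subset. We also describe the monodromy along the remaining flat directions of non-zero central charge or superpotential.
\end{abstract}

\maketitle

Bakker, Grimm, Schnell, and Tsimerman \cite{BGST} have shown that the self-dual integral classes of given self-intersection in a variation of Hodge structures form finitely many real-analytic families. Self-duality means that the Hodge norm attains its topological lower bound, and their motivation was to bound the number of flux vacua in string theory. Their theorem does not say whether these families are points, and it does not concern the other critical points of the Hodge norm. In this article, we study when a critical point of any kind can fail to be isolated.

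Throughout, $S$ is a smooth irreducible quasi-projective variety over $\IC$ with universal covering $\widetilde S$, and $\IV$ is a variation of pure $\IZ$-Hodge structures on $S$, polarized by a form $Q$. Let $V$ be the space of flat sections of $\IV_\IR$ over $\widetilde S$. Each $s\in\widetilde S$ yields a decomposition $V_\IC=\bigoplus V_s^{p,q}$, a Weil operator $C_s$ acting on $V^{p,q}_s$ by $i^{p-q}$, and a Hodge inner product $(x,y)_s=Q(C_sx,\ol y)$. We say that $\IV$ is of \emph{Calabi--Yau type} if it has weight $3$, its types are $(3,0),\dots,(0,3)$ with $\dim V^{3,0}_s=1$, and the differential
\begin{equation}\label{eq:torelli}
T_s\widetilde S\longrightarrow\Hom(V_s^{3,0},V_s^{2,1})
\end{equation}
of the period map is everywhere bijective. This is the case for the third cohomology of a family of Calabi--Yau threefolds with bijective Kodaira--Spencer map. Writing $\mathcal H$ for the upper half-plane, we consider the functions
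\begin{equation*}
N_v(s)=\|v\|_s^2\qquad\text{and}\qquad N_{f,h}(s,\tau)=\frac{\|f-\tau h\|^2_s}{\mathrm{Im}(\tau)}
\end{equation*}
on $\widetilde S$ and $\widetilde S\times\mathcal H$, where $v,f,h\in V$. The first is the \emph{black hole potential} of the charge $v$, and its critical points are the attractors of \cite{FGK}. An attractor is supersymmetric if $v\in V_s^{3,0}\oplus V_s^{0,3}$, and its central charge is non-zero if $v^{3,0}_s\neq0$. The second function is, up to normalization, the \emph{flux potential} of type IIB string theory \cite{GKP}. Among its critical points are the \emph{self-dual vacua}, at which $f-\tau h\in V_s^{2,1}\oplus V_s^{0,3}$. Such a vacuum has non-zero superpotential if the $(0,3)$-component is non-zero. A \emph{flat direction} of either potential is a real-analytic arc of critical points.

Flat directions do exist. In the large volume approximation, the Hessian at non-supersymmetric attractors has a large kernel \cite{TT}. For symmetric moduli spaces, Ferrara and Marrani \cite{FM} found positive-dimensional families of attractors, for open sets of charges. In the physics literature, they are expected to disappear for the exact periods of a general Calabi--Yau threefold (see \cite{BFMS} for perturbative computations), and counts of flux vacua rest on the same expectation \cite{AD}. We formulate it as follows.

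\textbf{Flat Directions Problem.} \textit{Let $\IV$ be of Calabi--Yau type and not symmetric. Are the critical points of $N_v$ and $N_{f,h}$ isolated, at least away from a proper algebraic subset of $S$ that depends neither on the charge nor on the flux?}

Two notions have to be made precise. For an irreducible subvariety $Y\subseteq S$, let $H_Y$ be the connected algebraic monodromy group of $\IV|_{Y^\sm}$. We call $\IV$ \emph{Hermitian on $Y$} if the Lie algebra of $H_Y$ has only the Hodge types $(-1,1)$, $(0,0)$, and $(1,-1)$, and \emph{symmetric} if it is Hermitian on $S$. For Calabi--Yau type, the period map is then a local isomorphism from $\widetilde S$ to a Hermitian symmetric domain (Section \ref{sec:W}). Furthermore, we let $\Sigma\subseteq S$ be the union of the positive-dimensional irreducible subvarieties whose generic Mumford--Tate group is smaller than that of $S$. Some exceptional set is needed, since self-dual vacua of superpotential zero are Hodge classes and can move in $\Sigma$. Our main result answers the problem affirmatively.

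\begin{theorem}\label{thm:main}
Let $\IV$ be of Calabi--Yau type and not symmetric. Then $\Sigma$ is a proper Zariski-closed subset of $S$. For all non-zero $v\in V$ and all non-zero $(f,h)\in V^2$, every critical point of $N_v$ or $N_{f,h}$ lying over $S\setminus\Sigma$ is isolated.
\end{theorem}

The algebraicity of $\Sigma$ is due to Baldi, Klingler, and Ullmo \cite{BKU}. For integral self-dual fluxes of superpotential zero, the second assertion follows from the theorem of Cattani, Deligne, and Kaplan \cite{CDK} (compare \cite{GvdH}), and supersymmetric attractors are known to be non-degenerate minima \cite{FGK}. The remaining critical points satisfy equations that mix the periods with their complex conjugates, and their Hessian can be degenerate. To our knowledge, the theorem is new even for the mirror quintic, to which the following consequence applies by \cite{BH}.

\begin{corollary}\label{cor:curve}
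Let $\IV$ be of Calabi--Yau type over a curve $S$, with Zariski-dense monodromy in $\Sp_4$. Then no potential $N_v$ or $N_{f,h}$ of non-zero charge or flux has a flat direction. Up to the action of $\pi_1(S)\times\SL_2(\IZ)$, there are only finitely many self-dual vacua $(s,\tau,f,h)$ with $(f,h)\neq0$ integral and $|Q(f,h)|$ below a given bound.
\end{corollary}

Flat directions of non-zero central charge or superpotential are also restricted inside $\Sigma$.

\begin{theorem}\label{thm:inside}
Let $\IV$ be of Calabi--Yau type. Consider an arc of attractors of non-zero central charge or an arc of self-dual vacua of non-zero superpotential, and let $Y$ be the Zariski closure of its image in $S$. Then $\IV$ is Hermitian on $Y$, or $\IV_\IC$ contains a complex subvariation with Hodge numbers $(1,a,1,0)$ over a finite \'etale covering of $Y^\sm$.
\end{theorem}

We do not know whether the second alternative ever occurs without the first. Both theorems depend on a result valid in every weight, which says that each flat direction is produced by symmetries of the charge, as in the examples of \cite{FM}.

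\begin{theorem}\label{thm:weil}
Let $\IV$ be any polarized variation of $\IZ$-Hodge structures on $S$, and let $v\in V$. Then $C_sv$ is constant on each connected component of the critical locus of $N_v$. Along each flat direction, the Hodge structure stays in one orbit of the stabilizer of $v$ in $H_S(\IR)$.
\end{theorem}

This is false over a disc. Indeed, take the sum of the two variations of elliptic curves with periods $i+z$ and $i-z$, where $|z|<1$. For a suitable $v$, we have $N_v=(1+\mathrm{Im}\,z)^{-1}+(1-\mathrm{Im}\,z)^{-1}$. The real diameter is critical, but $C_zv$ varies along it.

If a flat direction survives all small perturbations of $v$, then the constancy of $C_sv$ follows by differentiating the critical value with respect to $v$. This computation underlies the Freudenthal duality of Ferrara, Marrani, and Yeranyan \cite{FMY}. The point of our proof is that every flat direction survives a certain smaller set of perturbations, and that these suffice. To find them, we treat the periods and their conjugates as independent variables, a device introduced for Betti maps by Andr\'e, Corvaja, and Zannier \cite[Subsection 5.2]{ACZ}. As in K\"uhne's article \cite{Kuehne}, this is done on a product, on whose factors monodromy acts separately. Our other main tools are the normality of the monodromy group \cite{Andre} and the Ax--Schanuel theorem for period torsors \cite{BT,BCFN}. An outline is given in Section \ref{sec:overview}.

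\textbf{Notation and conventions.}
\textit{Varieties and arcs.} Subvarieties are closed, and $Y^\sm$ is the smooth locus of $Y$. An \emph{arc} is a real-analytic immersion of an open interval.

\textit{Lie algebras.} We put $G=\mathrm{Aut}(V_\IC,Q)$. The complex Lie algebras of $G$ and $H_Y$ are $\fg$ and $\fh_Y$. At a point $s$, which we often omit, $\fg^k$ consists of the elements mapping each $V^{p,q}$ to $V^{p+k,q-k}$. A subspace of $\fg$ or $V_\IC$ is \emph{graded} if it is the sum of its homogeneous parts. An element of $\fg$ is \emph{odd} if it anticommutes with $C$.

\textit{Period maps.} We write $F_s$ for the Hodge filtration and $\check D$ for the compact dual of the period domain. For a tangent vector $\xi$ at $s$, Griffiths transversality shows that the derivative of $F_s$ along $\xi$ is induced by a unique $\theta(\xi)\in\fg^{-1}$.

\section{Setting-up the proofs}\label{sec:setup}

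A real-analytic set is a locally finite union of connected real-analytic submanifolds \cite{BM}. Hence each of its non-isolated points is a limit of points on arcs contained in it, and a continuous function on it is locally constant as soon as it is constant on all such arcs. It therefore suffices to study arcs.

Let $u$ be an arc in $\widetilde S$. We use $t$ as an index instead of $u(t)$ and set
\begin{equation*}
\theta_t=\theta(u'(t)),\qquad A_t=\theta_t+\ol{\theta_t}.
\end{equation*}
The element $A_t\in\fg$ is real and odd, and hence self-adjoint for $(\cdot,\cdot)_t$. As $\ol{\theta_t}$ preserves $F_t$, the derivative of $F_t$ is induced by $A_t$. The same is then true for $\ol{F_t}$, so that
\begin{equation}\label{eq:derivative}
\frac{d}{dt}C_t=[A_t,C_t]=-2C_tA_t,\qquad\frac{d}{dt}(x,y)_t=-2(A_tx,y)_t
\end{equation}
for all $x,y\in V$.

\section{Algebraic monodromy groups}\label{sec:monodromy}

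We need three standard facts, which hold for every polarized variation of $\IZ$-Hodge structures and every irreducible subvariety $Y$ of its base.

\begin{enumerate}
\item[(M1)] The group $H_Y$ is semisimple and defined over $\IQ$. It is normal in the derived group of the generic Mumford--Tate group of $Y$ (\cite[Section 4.2]{Deligne} and \cite[Theorem 1]{Andre}).
\item[(M2)] At each $y\in Y^\sm$, the algebra $\fh_Y$ is graded and contains $\theta(\xi)$ for all $\xi\in T_yY$.
\item[(M3)] The connected algebraic monodromy group is unchanged by pullback along a dominant morphism of smooth irreducible varieties.
\end{enumerate}

For (M2), note that $\fh_Y$ is the annihilator of all $H_Y$-invariant tensors, because $H_Y$ is reductive. By the theorem of the fixed part \cite{Schmid}, these tensors form constant Hodge substructures over a finite \'etale covering of $Y^\sm$. Their annihilator is thus graded and contains $\theta(\xi)$. For (M3), recall that the image of the fundamental group under such a morphism has finite index. Every derivation of $\fh_Y$ is inner, so that (M2) also shows that all ideals of $\fh_Y$ are graded.

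\section{Overview of the argument}\label{sec:overview}

In Section \ref{sec:double}, we extend an arc $u$ to a holomorphic disc in the product of $S$ with its complex conjugate. We let $Z$ be the Zariski closure of this disc and $H\subseteq G\times G$ the monodromy group of $Z$. The Ax--Schanuel theorem implies that any algebraic relation between the periods and their conjugates along $u$ still has a disc of solutions in $Z$ after the periods are moved by an element of $H$ close to the identity (Section \ref{sec:persistence}). The Lie algebra of $H$ contains $(A_t,A_t)$, and this one perturbation gives Theorem \ref{thm:weil} (Section \ref{sec:weil}).

In weight $3$, a flat direction then provides a fixed real plane that is stable under the Weil operator along an arc (Section \ref{sec:plane}). A second use of Section \ref{sec:persistence} shows that $H$ moves this plane in fewer than $\dim Z$ odd directions (Section \ref{sec:rank}). In Sections \ref{sec:W} and \ref{sec:count}, we prove the opposite inequality. Here we cannot assume that $H$ is a product: the arc may lie in the real locus of a subvariety, and then the two monodromies are tied together.

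\section{Separating the periods from their conjugates}\label{sec:double}

Let $\ol S$ be the complex conjugate variety of $S$, and write $y\mapsto\ol y$ for the anti-holomorphic bijection $S(\IC)\to\ol S(\IC)$. The local system underlying $\IV$, together with the filtrations $\ol{F_y}$, is a variation of Hodge structures $\ol\IV$ on $\ol S$, polarized by $\pm Q$. We equip $S\times\ol S$ with the direct sum of the pullbacks of $\IV$ and $\ol\IV$.

Let $u$ be an arc. After shortening it, we can regard it as an arc in a simply connected open subset of $S$ on which $\IV_\IR$ is identified with $V$. The local period map of the direct sum is
\begin{equation*}
\Phi(x,\ol y)=(F_x,\ol{F_y})\in\check D\times\check D .
\end{equation*}
For a pair $(F,F')$ of opposed filtrations, let $C(F,F')$ act by $i^{p-q}$ on $F^p\cap F'^q$, where $p+q$ is the weight. This is a regular function on a Zariski-open subset of $\check D\times\check D$, and
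\begin{equation}\label{eq:equivariance}
C(\Phi(s,\ol s))=C_s,\qquad C(gF,gF')=g\,C(F,F')\,g^{-1}\quad(g\in G).
\end{equation}

Shortening $u$ again, we extend it holomorphically to a disc centered on the real axis and define the holomorphic map
\begin{equation*}
\bu(t)=\bigl(u(t),\ol{u(\ol t)}\bigr)\in S\times\ol S .
\end{equation*}
Let $Y\subseteq S$ and $Z\subseteq Y\times\ol Y$ be the Zariski closures of the images of $u$ and $\bu$. Both are irreducible, and they do not change if we shorten the arc. We may therefore assume that $u$ and $\bu$ map to $Y^\sm$ and $Z^\sm$. Let $H\subseteq G\times G$ be the connected algebraic monodromy group of $Z$ and $\fh$ its Lie algebra. For real $t$, the part of degree $k$ of $\fg\oplus\fg$ at $\bu(t)$ is
\begin{equation}\label{eq:grading}
\fg^k\oplus\fg^{-k}.
\end{equation}

\begin{lemma}\label{lem:H}
The algebra $\fh$ lies in $\fh_Y\oplus\fh_Y$, projects onto both summands, and is stable under their exchange. It contains $(A_t,A_t)$ for all real $t$.
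\end{lemma}

\begin{proof}
As $Z$ dominates $Y$ and $\ol Y$, the first two assertions follow from (M3). The involution $(x,\ol y)\mapsto(y,\ol x)$ is a homeomorphism for the Zariski and the euclidean topology, and it sends $\bu(t)$ to $\bu(\ol t)$. Hence it preserves $Z^\sm$ and fixes $\bu(t)$ for real $t$. It exchanges the two components of each loop based at such a point, which gives the third assertion. Finally, (M2) applied to $\bu'(t)$ yields $(\theta_t,\ol{\theta_t})\in\fh$. Since $H$ is defined over $\IR$, the conjugate $(\ol{\theta_t},\theta_t)$ is in $\fh$ as well. Their sum is $(A_t,A_t)$.
\end{proof}

\section{Persistence under monodromy}\label{sec:persistence}

Let $\mathcal P\to Z^\sm$ be the bundle whose fiber over $(x,\ol y)$ consists of the pairs of isometries $\IV_{\IC,x}\to V_\IC$ and $\IV_{\IC,y}\to V_\IC$. The flat bundles associated with $\IV$ and $\ol\IV$ are algebraic with regular singularities, and their Hodge filtrations are algebraic \cite{Schmid}. Thus $\mathcal P$ is an algebraic variety with an algebraic flat connection, and transporting the two filtrations to $V_\IC$ defines a morphism $\Psi:\mathcal P\to\check D\times\check D$.

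Our local trivialization gives analytic coordinates $(z,g)\in Z^\sm\times G^2$ on $\mathcal P$. In these coordinates, the horizontal leaves are the level sets of $g$, and
\begin{equation*}
\Psi(z,g)=g\,\Phi(z).
\end{equation*}
Let $\mathcal L$ be the leaf containing $\{g=1\}$. Its Zariski closure $\Pi$ is the period torsor, a principal bundle under the Zariski closure of the monodromy group. Near $g=1$, it is given by the condition $g\in H$. We use the Ax--Schanuel theorem in the following form, due to Bakker and Tsimerman \cite{BT} and to Bl\'azquez-Sanz, Casale, Freitag, and Nagloo \cite{BCFN}:

\textit{If $R\subseteq\Pi$ is an irreducible subvariety and $U$ is an irreducible analytic component of $R\cap\mathcal L$ with Zariski-dense projection to $Z$, then}
\begin{equation}\label{eq:AS}
\dim R-\dim U\geq\dim H.
\end{equation}

From now on, $R$ denotes the Zariski closure in $\mathcal P$ of the disc $t\mapsto(\bu(t),1)$. By the identity theorem, it is also the Zariski closure of the points with real $t$.

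\begin{lemma}\label{lem:persistence}
For each real $t_0$ outside a discrete set, there is a holomorphic map $z(t,g)$ from a neighborhood of $(t_0,1)$ in $\IC\times H$ to $Z^\sm$ such that
\begin{equation*}
z(t,1)=\bu(t)\qquad\text{and}\qquad(z(t,g),g)\in R .
\end{equation*}
\end{lemma}

\begin{proof}
The kernel of $dg$ is the horizontal distribution, which is algebraic. There is hence a dense Zariski-open subset $R^\circ\subseteq R^\sm$ on which $dg|_{TR}$ has constant rank $r$. The disc meets $R\setminus R^\circ$ only in a discrete set, and we choose $t_0$ outside of it. Near $(\bu(t_0),1)$, the fiber $\{g=1\}$ of $R$ is a manifold of dimension $\dim R-r$. It contains a piece of the disc, so its projection is Zariski-dense in $Z$. By \eqref{eq:AS}, we have $r\geq\dim H$. Thus $g:R\to H$ is a submersion at this point, and $R$ is locally the product of the fiber with a neighborhood of $1$ in $H$. We obtain $z(t,g)$ by moving the disc in the second factor.
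\end{proof}

\section{Proof of Theorem \ref{thm:weil}}\label{sec:weil}

Let $u$ be an arc of critical points of $N_v$, shortened as in Section \ref{sec:double}. Consider the rational function
\begin{equation*}
N(z,g)=Q\bigl(C(\Psi(z,g))v,v\bigr)
\end{equation*}
on $\mathcal P$. For $g=1$, the same formula defines a holomorphic function near the diagonal of $S\times\ol S$, whose restriction to the diagonal is $N_v$. The tangent space of the diagonal spans that of $S\times\ol S$ over $\IC$. Consequently, the horizontal derivative of $N$ vanishes at $(\bu(t),1)$ for all real $t$. This is an algebraic condition, so it holds at all points of $R$ where $N$ is regular.

Let $t_0$ and $z(t,g)$ be as in Lemma \ref{lem:persistence}. Then $z(t,g)$ is a critical point of $N(\cdot,g)$ on $Z^\sm$, and therefore $N(z(t,g),g)$ is independent of $t$. Put $A=A_{t_0}$. By Lemma \ref{lem:H}, we can take $g=(e^{\varepsilon A},e^{\varepsilon A})$ and differentiate at $\varepsilon=0$. The motion of the critical point does not contribute to this derivative. Using \eqref{eq:equivariance}, we find that
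\begin{equation*}
Q([A,C_t]v,v)=-2\,(Av,v)_t
\end{equation*}
is independent of the real parameter $t$ near $t_0$. By \eqref{eq:derivative}, its derivative at $t_0$ is
\begin{equation*}
4\,(A^2v,v)_{t_0}=4\,\|Av\|_{t_0}^2 .
\end{equation*}
Hence $A_{t_0}v=0$. This holds for $t_0$ in an interval, and by analyticity on the whole original arc. Now \eqref{eq:derivative} shows that $C_tv$ is constant, and the first assertion follows from Section \ref{sec:setup}.

For the second, solve $\gamma'(t)=A_t\gamma(t)$ with $\gamma(t_0)=1$. As $A_t$ is a real element of $\fh_S$ annihilating $v$, the solution lies in the stabilizer of $v$ in $H_S(\IR)$. As $A_t$ induces the derivative of $F_t$, we have $F_t=\gamma(t)F_{t_0}$. \qed

\section{Existence of a stable plane}\label{sec:plane}

In the remainder of the article, $\IV$ is of Calabi--Yau type. We call a real subspace $P\subseteq V$ of dimension $2$ a \emph{stable plane along $u$} if $C_tP=P$ for all $t$.

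Let $u$ be a flat direction of $N_v$ with $v\neq0$. By Theorem \ref{thm:weil}, the space
\begin{equation*}
P=\IR v+\IR C_tv
\end{equation*}
does not depend on $t$. It is a stable plane because $C_t^2=-1$.

To treat the flux potential, let $\mathbb E$ be the standard variation of weight $1$ on the modular curve $\Gamma(3)\backslash\mathcal H$. It has a flat basis $e_1,e_2$ over $\mathcal H$ such that $\omega=\tau e_1+e_2$ has type $(1,0)$ and $\|\omega\|^2=2\,\mathrm{Im}(\tau)$. In $\IV\otimes\mathbb E$, we have
\begin{equation}\label{eq:flux}
w:=f\otimes e_1+h\otimes e_2=\frac{(f-\tau h)\otimes\ol\omega-(f-\ol\tau h)\otimes\omega}{\ol\tau-\tau}.
\end{equation}
It follows that $N_{f,h}=N_w$. It also follows that $Cw=\pm w$ if and only if $C_s(f-\tau h)=\pm i(f-\tau h)$. In particular, the self-dual vacua are the points at which $Cw=w$, and these are minima of $N_w$.

Let $(u(t),\tau(t))$ be a flat direction of $N_{f,h}$ with $(f,h)\neq0$. By Theorem \ref{thm:weil}, applied on $S\times(\Gamma(3)\backslash\mathcal H)$, both vectors $w\pm Cw$ are constant along it. Choose one that is non-zero and write it as $f'\otimes e_1+h'\otimes e_2$. Then $f'-\tau(t)h'$ is an eigenvector of $C_{u(t)}$ for a fixed eigenvalue $\pm i$. Thus
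\begin{equation*}
P=\IR f'+\IR h'
\end{equation*}
has dimension $2$ and is preserved by all $C_{u(t)}$. Moreover, the eigenline in $P_\IC$, and with it $\tau(t)$, is determined by $u(t)$. So $u$ is non-constant and is an arc away from a discrete set of parameters. For an arc of self-dual vacua, we simply have $P=\IR f+\IR h$.

\section{A rank inequality}\label{sec:rank}

Let $P$ be a stable plane along an arc $u$. We use the notation of Section \ref{sec:double} and work at a point $t_0$ provided by Lemma \ref{lem:persistence}. The eigenspaces of $C$ are
\begin{equation*}
V_+=V^{3,0}\oplus V^{1,2}\qquad\text{and}\qquad V_-=V^{2,1}\oplus V^{0,3}=\ol{V_+},
\end{equation*}
and $P_\IC=\IC e\oplus\IC\ol e$ for some $e\in V_+$. We set
\begin{equation*}
\fa=\{A\in\fg\mid A\text{ is odd and }(A,A)\in\fh\}.
\end{equation*}

\begin{lemma}\label{lem:rank}
The linear map
\begin{equation*}
\rho:\fa\longrightarrow(V_\IC/P_\IC)^2,\qquad A\longmapsto(Ae,A\ol e),
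\end{equation*}
has rank strictly less than $\dim Z$.
\end{lemma}

\begin{proof}
For opposed filtrations, let $\eta(F,F'):P_\IC\to V_\IC/P_\IC$ be the map induced by $C(F,F')$. The rational map $\eta\circ\Psi$ vanishes at $(\bu(t),1)$ for real $t$, and hence on $R$. With $z(t,g)$ from Lemma \ref{lem:persistence}, this means
\begin{equation*}
\eta\bigl(g\,\Phi(z(t,g))\bigr)=0 .
\end{equation*}
Let $\delta$ be the differential of $\eta\circ\Phi$ on $T_{\bu(t_0)}Z$. Differentiating in $t$ shows that $\delta$ kills $\bu'(t_0)\neq0$, so that its rank is less than $\dim Z$. Differentiating in $g$ along $(A,A)$ for $A\in\fa$ shows that the map $P_\IC\to V_\IC/P_\IC$ induced by $[A,C]=2AC$ lies in the image of $\delta$. As $C$ is an automorphism of $P_\IC$, the lemma follows.
\end{proof}

\section{The subvariation generated by $V^{3,0}$}\label{sec:W}

Let $Y\subseteq S$ be an irreducible subvariety of positive dimension. Fix a point of $Y^\sm$ and a generator $\Omega$ of $V^{3,0}$. Let $W\subseteq V_\IC$ be the $\fh_Y$-module generated by $\Omega$, and let $\fs$ be the image of $\fh_Y$ in $\mathfrak{gl}(W)$. The parabolic subalgebra $\fh_Y^{\geq0}$ preserves $\IC\Omega$, so $\Omega$ is a highest weight vector. Therefore $W$ is irreducible and graded, and $W^{2,1}=\fh_Y^{-1}\Omega$. We set
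\begin{equation*}
a=\dim W^{2,1},\qquad b=\dim W^{1,2}.
\end{equation*}
From (M2) and the injectivity of \eqref{eq:torelli}, we obtain
\begin{equation}\label{eq:dimY}
1\leq\dim Y\leq a .
\end{equation}
The conjugate $\ol W$ is also an irreducible submodule, and $Q$ identifies it with the dual $W^*$. Either $W=\ol W$, or else $W\cap\ol W=0$ and $W^{0,3}=0$.

\begin{lemma}\label{lem:cases}
If $\IV$ is not Hermitian on $Y$, then one of the following holds:
\begin{enumerate}
\item[(S)] $W=\ol W$ and $\fs=\mathfrak{sp}(W)$;
\item[(U)] $W\cap\ol W=0$, $b\geq2$, and $\fs=\mathfrak{sl}(W)$;
\item[(E)] $W\cap\ol W=0$ and $b=1$.
\end{enumerate}
If moreover $Y=S$, then $W=V_\IC$ and $H_S=\Sp(V)$.
\end{lemma}

\begin{proof}
By assumption, $\fh_Y$ contains a non-zero element $X_0$ of degree $-2$ or $-3$. Such an element of $\fg$ is determined by its value on $\Omega$, so $X_0\Omega\neq0$.

Suppose that $W=\ol W$. We identify $\mathfrak{sp}(W)$ with $\Sym^2W$ by letting $xy$ act as $Q(x,\cdot)y+Q(y,\cdot)x$. Then $[X,xy]=(Xx)y+x(Xy)$. If $X_0$ has degree $-3$, it acts as a multiple of $\ol\Omega{}^2$. Otherwise, it acts as $\ol\Omega y$ with $0\neq y\in W^{1,2}$. In that case, choose $X\in\fs^{-1}$ with $Q(X\Omega,y)\neq0$. Then $Xy$ is a non-zero multiple of $\ol\Omega$, and $[X,\ol\Omega y]=\ol\Omega\,(Xy)$. In both cases, $\fs$ contains $\ol\Omega{}^2$ and its conjugate $\Omega^2$, and hence also $\Omega\ol\Omega$. Since $[X,\Omega^2]=2\Omega\,(X\Omega)$, it contains $\Omega W^{2,1}$ and, by conjugation, $\ol\Omega W^{1,2}$. Taking brackets with $\ol\Omega{}^2$ and $\Omega^2$, we see that $\fs$ contains $\Omega x$ and $\ol\Omega x$ for all $x\in W^{2,1}\oplus W^{1,2}$. For two such vectors, we have
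\begin{equation*}
[\Omega x,\ol\Omega y]=Q(\Omega,\ol\Omega)\,xy+Q(x,y)\,\Omega\ol\Omega .
\end{equation*}
Thus $\fs=\Sym^2W$, which is (S).

Suppose that $W\cap\ol W=0$. Then $X_0$ has degree $-2$ and acts on $W$ as a nilpotent endomorphism of rank one. In particular, $b\geq1$. An irreducible semisimple linear Lie algebra containing such an endomorphism is special linear or symplectic in its standard representation \cite[Chapter 1]{Katz}. The grading of $\fs$ is induced by an element $E\in\fs$. By Schur's lemma, its eigenvalues on $W^{3,0}$, $W^{2,1}$, $W^{1,2}$ are $c+1$, $c$, $c-1$ for some $c$. If $\fs$ is symplectic, then $E$ and $-E$ have the same eigenvalues with multiplicities, so $b=1$. Hence (U) or (E) holds.

If $Y=S$, then $W\supseteq V^{3,0}\oplus V^{2,1}$ by the surjectivity of \eqref{eq:torelli}. The non-zero vector $X_0\Omega$ then lies in both $W$ and $\ol W$, whence $W=\ol W=V_\IC$.
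\end{proof}

The last assertion is certainly known to experts (compare \cite{FL}). To justify our terminology, suppose instead that $\IV$ is symmetric. The $H_S(\IR)^+$-orbit containing the period image is then a Hermitian symmetric domain with tangent space $\fh_S^{-1}$. This space is abelian, so an element of it that kills $\Omega$ also kills $V^{2,1}=\fh_S^{-1}\Omega$ and is zero. The domain therefore has the same dimension as $S$.

\section{Non-existence of stable planes}\label{sec:count}

We return to the situation of Section \ref{sec:rank}, and apply Section \ref{sec:W} to the Zariski closure $Y$ of the arc at the point $u(t_0)$.

\begin{lemma}\label{lem:none}
In case \textup{(S)}, the plane $P$ is orthogonal to $W$. In case \textup{(U)}, we have $e^{3,0}=0$.
\end{lemma}

\begin{proof}
We assume the contrary and show that $\rho$ has rank at least $\dim Z$, which contradicts Lemma \ref{lem:rank}.

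\emph{Step 1: The shape of $\fh$.} In both cases, $\fs$ is simple and $\fs^{\pm2}\neq0$. We regard $\fs$ as an ideal of $\fh_Y$. It is the only simple ideal acting non-trivially on $V'=W+\ol W$, so it is stable under conjugation. The orthogonal complement $V''$ of $V'$ has only the types $(2,1)$ and $(1,2)$. Hence $\fs^2$ kills $V''$, and so does $\fs$ by simplicity. For the same reason, no other simple ideal has a non-zero element of degree $\pm2$.

By Lemma \ref{lem:H}, there is for $j=1,2$ a unique simple ideal $\fs_j$ of $\fh$ that is mapped onto $\fs$ by the $j$-th projection. The other projection maps $\fs_j$ either to zero or, by \eqref{eq:grading}, onto a simple ideal with non-zero elements of degree $\pm2$, that is, onto $\fs$. This leaves two possibilities.

In the \emph{split case}, we have $\fs\oplus\fs\subseteq\fh$. Here we only note that $\dim Z\leq2\dim Y\leq2a$ by \eqref{eq:dimY}.

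In the \emph{linked case}, $\fs_1=\fs_2$ is the graph of an automorphism $\sigma$ of $\fs$. As $\fh$ is stable under the exchange of the summands, we have $\sigma^2=1$. By \eqref{eq:grading}, $\sigma$ reverses the grading, so that $\sigma(E)=-E$ for the element $E\in\fs$ inducing it. We claim that $\dim Z\leq a$ in this case. Let $(0,\xi)$ be tangent to $Z$ at $\bu(t_0)$. By (M2), the derivative of $\Phi$ along it is induced by an element $(0,X)\in\fh$. This element has no component in $\fs_1=\fs_2$, so $X$ kills $V'$ and in particular $\ol\Omega$. The injectivity of \eqref{eq:torelli} for $\ol\IV$ gives $\xi=0$. Thus $T_{\bu(t_0)}Z$ injects into $T_{u(t_0)}Y$, and the claim follows from \eqref{eq:dimY}.

\emph{Step 2: A supply of odd elements.} Put $W_\pm=W\cap V_\pm$ and
\begin{equation*}
\fn=\{B\in\fs\mid BV_+\subseteq V_-,\ BV_-=0\}.
\end{equation*}
The elements of $\fn$ are odd and kill $\ol e$, and those of $\ol\fn$ are odd and kill $e$. We claim that
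\begin{equation}\label{eq:count}
\dim\bigl((\fn e+\IC\ol e)/\IC\ol e\bigr)\geq a,
\end{equation}
and that $\sigma(\fn)=\ol\fn$ in the linked case.

In case (S), we have $\fn=\Sym^2W_-$ and $\dim W_-=a+1$. As $P$ is not orthogonal to $W$, the linear form $Q(\cdot,e)$ is non-zero on $W_-$. Hence $\fn e=W_-$, which gives \eqref{eq:count}. Every automorphism of $\mathfrak{sp}(W)$ is the conjugation by some $\phi\in\Sp(W)$. The relation $\sigma(E)=-E$ forces $\phi(W^{p,q})=W^{q,p}$. So $\phi$ exchanges $W_+$ and $W_-$, and $\sigma(\fn)=\ol\fn$.

In case (U), we have $\dim W_+=b+1$ and $\dim W_-=a$. Under $\ol W=W^*$, the space $\ol W\cap V_\pm$ corresponds to $W_\mp^*$. It follows that $\fn=\Hom(W_+,W_-)$ and $\ol\fn=\Hom(W_-,W_+)$. Write
\begin{equation*}
e=(x,\lambda,e'')\in W_+\oplus W_-^*\oplus V''.
\end{equation*}
Since $e^{3,0}\neq0$, we have $x\neq0$. For $B\in\fn$, we have $Be=(Bx,-\lambda\circ B,0)$. If $\lambda=0$, then $\fn e=W_-$, and this space does not contain $\ol e$ because $\ol x\neq0$. If $\lambda\neq0$, then
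\begin{equation*}
\dim\fn e=\dim W_-+\dim W_+-1=a+b\geq a+1 .
\end{equation*}
Either way, \eqref{eq:count} holds. As $b\geq2$, the endomorphisms $E$ and $-E$ of $W$ are not conjugate, so $\sigma$ is not inner. Thus $\sigma(X)=-\phi^{-1}X^t\phi$ for an isomorphism $\phi:W\to W^*$. The relation $\sigma(E)=-E$ says that $\phi$ maps each $W^{p,q}$ onto its own dual. Again, we conclude that $\sigma(\fn)=\ol\fn$.

\emph{Step 3: The rank of $\rho$.} Note that $\fn e\subseteq V_-$ and $V_-\cap P_\IC=\IC\ol e$. In the split case, $\fa$ contains $\fn\oplus\ol\fn$, and $\rho(B+B')=(Be,B'\ol e)$ for $B\in\fn$ and $B'\in\ol\fn$. By \eqref{eq:count} and its conjugate, the rank of $\rho$ is at least $2a\geq\dim Z$. In the linked case, $B+\sigma(B)$ is odd and fixed by $\sigma$ for each $B\in\fn$. It therefore lies in $\fa$, and it sends $e$ to $Be$. By \eqref{eq:count}, the rank of $\rho$ is at least $a\geq\dim Z$.
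\end{proof}

\section{Completion of the proofs}\label{sec:last}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:cases}, we have $H_S=\Sp(V)$. The generic Mumford--Tate group thus has a simple adjoint group, and its Lie algebra has non-zero elements of degree $3$. In this situation, \cite[Theorem 1.5]{BKU} states that the Hodge locus of positive period dimension is a finite union of proper subvarieties. As the period map is an immersion, this locus is $\Sigma$.

Consider a flat direction of either potential. By Section \ref{sec:plane}, there is a stable plane along the corresponding arc $u$ in $\widetilde S$. Suppose that the Zariski closure $Y$ of its image in $S$ is not contained in $\Sigma$. Then $Y$ has the same generic Mumford--Tate group as $S$. By (M1), the group $H_Y$ is normal in $\Sp(V)$, and it is non-trivial by (M2). Hence $H_Y=\Sp(V)$, and we are in case (S) with $W=V_\IC$. This contradicts Lemma \ref{lem:none}. So all flat directions lie over $\Sigma$. As $\Sigma$ is closed, the same is true for all non-isolated critical points by Section \ref{sec:setup}.
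\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:curve}]
Here $\IV$ is not symmetric and $\Sigma$ is empty, which gives the first assertion. By \eqref{eq:flux}, the vacua in the second assertion are the non-zero self-dual integral classes of bounded self-intersection in $\IV\otimes\mathbb E$. The main theorem of \cite{BGST} states that these form a subset of the associated vector bundle that is definable in the o-minimal structure $\IR_{\mathrm{an},\exp}$. By the first assertion, this subset is discrete. A discrete definable set is finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inside}]
The stable plane $P$ from Section \ref{sec:plane} contains $v$ in the first case, and $f$ and $h$ in the second. Our assumption therefore means that $P_\IC$ is not contained in $V^{2,1}\oplus V^{1,2}$, that is, $e^{3,0}\neq0$. In particular, $P$ is not orthogonal to $W$. Lemma \ref{lem:none} excludes the cases (S) and (U). By Lemma \ref{lem:cases}, either $\IV$ is Hermitian on $Y$ or we are in case (E), where $W$ has Hodge numbers $(1,a,1,0)$ at our base point.

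In the latter case, take the component of degree $0$ of an $H_Y$-equivariant projector onto $W$. It is again such a projector. By the theorem of the fixed part, it has degree $0$ at every point of a finite \'etale covering of $Y^\sm$ whose monodromy lies in $H_Y$. Its image is the required subvariation.
\end{proof}

\end{document}
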